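\documentclass[amsmath,amssymb,pre]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Res}{\mathcal{E}}

\begin{document}

\title{Helium condensation in dilute random gels: exact scaling to the athermal random-field Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of a local mean-field lattice gas have suggested that the condensation of $^4$He in aerogel is governed by the zero-temperature random-field Ising model. We prove such a correspondence for gels made of independently placed particles, as the porosity $\phi$ tends to one and $t=1-T/T_c$ tends to zero. In the infinite three-dimensional system, the rescaled adsorption isotherm and density field converge to those of the driven soft-spin model with a Gaussian random field. Temperature and porosity enter only through the effective disorder $\sigma^2=\sqrt2\,\pi^2(1-\phi)/[t^{3/2}\ln(1/t)]$, written here for single-site particles. The wetting strength drops out, and the hysteresis loop acquires an inversion symmetry that the lattice gas lacks. We also prove that the isotherms change from smooth to step-like when $1-\phi$ is of order $t^{3/2}\ln(1/t)$.
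\end{abstract}
\maketitle

\section{Introduction}

The condensation of $^4$He in silica aerogel was first studied as a realization of the equilibrium random-field Ising model (RFIM) \cite{BG,WC}. The measured isotherms are hysteretic, however, and the lattice gas of Kierlik {\it et al.} \cite{K} suggested that the fluid moves between metastable states by avalanches. Detcheverry, Kierlik, Rosinberg, and Tarjus \cite{D} simulated this model for porosities between $87\%$ and $95\%$. They found a line of critical points in the $(T,\phi)$ plane, with exponents compatible with those of the RFIM driven at zero temperature \cite{S}. Their analysis assumes that temperature, porosity, and wettability act through a single effective disorder. The scale factors were fitted, the errors were too large to decide the universality class, and the line was continued by hand to the point $T=T_c$, $\phi=1$.

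Experiments have since observed the transition \cite{Exp}. The driven RFIM has been analyzed by the renormalization group in its soft-spin form \cite{DS,BTT}, where the two branches of the loop are the extremal solutions of the Parisi--Sourlas equation \cite{PS}. Rigorous work on the lattice RFIM has located the reversal field at weak disorder, while leaving open the existence of a jump \cite{DYZ}. To our knowledge, the link between the fluid model and the RFIM has remained an analogy supported by numerical data.

Here we derive this link near the point $(T_c,1)$, for the equations of Ref.~\cite{D} and a gel without long-range correlations. The scaled isotherm turns out to be exactly that of the soft-spin RFIM, and all scale factors are explicit. We do not treat connected fractal gels, and we do not prove that the RFIM itself has a critical point.

Two difficulties distinguish the problem from weak-noise universality theorems \cite{WU} and from fluctuation theorems in homogenization \cite{Hom}, where the noise is a small correction to a deterministic solution. First, a gel particle is a strong perturbation, which the fluid screens nonlinearly. For one obstacle in the continuum, the resulting logarithmic decay is classical \cite{V}. We need it on the lattice, for many particles, and accurately enough to subtract a diverging mean field. Second, the adsorbed state does not minimize the grand potential, and one rare nucleus can change it everywhere. Local convergence of the disorder is therefore insufficient. We combine Keller--Osserman barriers \cite{KO} with a coupling inspired by enhancement arguments in percolation \cite{AG,LSS}.

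Section II defines the two models and states the results. Section III treats the screening. Section IV establishes the scaling of the isotherms and its consequences for the phase diagram, and Sec.~V discusses their scope.

\section{Model and theory}

\subsection{The lattice gas}

We use the infinite bcc lattice $\mathcal L=\mathbb Z^3\cup(\mathbb Z+\frac12)^3$ and take the fluid-fluid coupling as the energy unit, with $k_B=1$. The local densities obey \cite{K,D}
\begin{equation}
\rho_i=\frac{\eta_i}{1+\exp\{-(\mu+\sum_{j/i}[\rho_j+y(1-\eta_j)])/T\}},\label{mf}
\end{equation}
where $\eta_i=0$ on the gel, $\eta_i=1$ elsewhere, and the sum runs over the eight neighbors. Without gel, $T_c=2$ and $\mu_{sat}=-4$. We write $T^*=T/T_c=1-t$ and fix any $y>1/2$. The value used for helium is $y=2$.

Each site is independently a {\it seed} with probability $p$. Each seed is covered by a solid aggregate containing it, drawn independently from a fixed finite list of finite shapes. For single-site particles $p=1-\phi$.

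The right-hand side of Eq.~(\ref{mf}) increases with $\mu$ and with every $\rho_j$. Iteration from the empty state therefore gives the smallest solution, which is the state reached by raising $\mu$ from $-\infty$ \cite{S}. Its mean density is the adsorption isotherm $\rho_f^\ad(\mu)$. The largest solution gives the desorption branch of a sample without external surface.

Let $\ell$ be the integer part of the large root of $\ell^3/\ln\ell=1/(16\pi^2p)$, and put
\begin{equation}
\e=1/\ell,\qquad \Lambda=\ln\ell,\qquad n=2p\ell^3=\frac{\Lambda}{8\pi^2}[1+O(\e)],\qquad \alpha=\Big(\frac{3}{32T^*}\Big)^{1/2}.
\end{equation}
We rescale the lattice to $\e\mathcal L$, so that $n$ is the mean number of seeds per unit volume. The scaled temperature $\tau$, field $h$, and density $u$ are defined by
\begin{equation}
\tau=8t\ell^2,\qquad \mu=-4+\alpha\e^3(h-\sqrt n),\qquad \rho_i=\tfrac12+\alpha\e\,u(\e i).\label{scal}
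\end{equation}
On the gel we set $u=(y-\frac12)/(\alpha\e)$. At the other sites $|u|<u_1=1/(2\alpha\e)$, and Eq.~(\ref{mf}) becomes
\begin{equation}
\Res_\e[u]\equiv-\Delta_\e u+f_\e(u)-h+\sqrt n=0,\qquad
f_\e(u)=\frac{4T^*{\rm artanh}(2\alpha\e u)-8\alpha\e u}{\alpha\e^3}.\label{lat}
\end{equation}
Here $\Delta_\e u(x)=\e^{-2}\sum_{x'/x}[u(x')-u(x)]$ approximates the Laplacian. We have $f_\e=f+R_\e$, where $f(u)=u^3-\tau u$ and $R_\e$ is odd, increasing, and $O(\e^2|u|^5)$ for $|u|\le u_1/2$. Let $u_*$ be the larger of $u_1$ and the value on the gel. The smallest solution is denoted by $u_\e^\ad$.

\subsection{The random-field equation}

The metastable states of the soft-spin RFIM solve
\begin{equation}
-\Delta u+u^3-\tau u=h+\xi\qquad\text{in }\R^3,\label{rf}
\end{equation}
where $\xi$ is a unit Gaussian white noise. Choose a smooth cutoff $0\le\zeta\le1$, equal to $1$ for $|x|\le1/20$ and to $0$ for $|x|\ge1/10$, and let $k=\zeta/(4\pi|x|)$. Then $-\Delta k=\delta_0-\chi$, with $\chi$ smooth and $\int\chi=1$. The fields $X=k*\xi$ and $Y=\chi*\xi$ are locally H\"older continuous, and $v=u-X$ satisfies the classical equation
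\begin{equation}
-\Delta v+f(X+v)=h+Y.\label{veq}
\end{equation}

We record three tools. Throughout, $\tau$ stays bounded unless stated otherwise, and $C,c$ denote positive constants.

{\it Barriers.} For all $u$ and all $V\ge0$,
\begin{equation}
f(u+V)-f(u)\ge V^3/4-|\tau|V,\label{mono}
\end{equation}
and the same holds for $f_\e$ on its domain. Given a smooth function $0\le\varpi\le1$ with bounded derivatives, set $V=A/(\varpi+\e)-A/(1+\e)$. The values of $\varpi+\e$ at points a distance $O(\e)$ apart are comparable, so $|\Delta_\e V|\le C(V+A)^3/A^2$. For a large fixed $A$ there is thus a constant $K_0$ such that
\begin{equation}
-\Delta_\e V+V^3/4-|\tau|V\ge-K_0.\label{bar}
\end{equation}
The barrier vanishes where $\varpi=1$ and exceeds $3u_*$ where $\varpi=0$. For $\e=0$, Eq.~(\ref{bar}) holds with $\Delta$ on the set $\varpi>0$.

{\it Local bounds.} If $v$ solves Eq.~(\ref{veq}) in a ball of fixed radius about $x$, on which $|X|+|Y|\le m$, then
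\begin{equation}
|v(x)-h^{1/3}|\le C(1+m),\label{ko}
\end{equation}
with $h^{1/3}$ the real cube root. Indeed, take $\varpi$ supported in the ball with $\varpi(x)=1$. By Eqs.~(\ref{mono}) and (\ref{bar}), $s-V$ is a strict subsolution for every constant $s\le h^{1/3}-C(1+m)$. It cannot touch $v$ as $s$ rises from $-\infty$. The upper bound is symmetric, and only the boundedness of $Y$ is used.

{\it The smallest solution.} In a ball $B_R$, start from $v_0=-s$ with $s$ large and iterate
\begin{equation}
(-\Delta+C_s)v_{j+1}=C_sv_j-f(X+v_j)+h+Y,\qquad v_{j+1}=-s\ \text{ on }\partial B_R,\label{it}
\end{equation}
where $C_s$ makes the right-hand side increasing in $v_j\in[-s,s]$. The $v_j$ increase to a solution $v_{R,s}\le s$.

Every lower semicontinuous viscosity supersolution $w\ge-s$ on $\overline B_R$ lies above $v_{R,s}$. To see this, suppose $w\ge v_j$. At a negative minimum of $w-v_{j+1}$ we would have $-\Delta v_{j+1}+f(X+w)\ge h+Y$. Together with Eq.~(\ref{it}), this gives $w\ge v_{j+1}$ at that point, a contradiction.

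By Eq.~(\ref{ko}), the monotone limits $s\to\infty$ and then $R\to\infty$ exist. They define the smallest solution $u^\ad$ of Eq.~(\ref{rf}), and $u^\ad-X$ lies below every locally bounded-below supersolution on $\R^3$. As a translation-covariant function of $\xi$, the field $u^\ad$ is stationary and ergodic, and it has all moments. The ascending branch of the RFIM loop is
\begin{equation}
M(h,\tau)=\E\,u^\ad(0).
\end{equation}
It is nondecreasing in $h$, and left-continuous because increasing limits of solutions are solutions. The descending branch is $-M(-h,\tau)$.

\subsection{Main results}

\noindent{\bf Theorem 1.} {\it Let $p\to0$, with the scaled parameters of Eq.~(\ref{scal}) converging to any real $(h,\tau)$. Then
\begin{equation}
M(h,\tau)\le\liminf\frac{\rho_f^\ad-\frac12}{\alpha\e}\le\limsup\frac{\rho_f^\ad-\frac12}{\alpha\e}\le M(h+0,\tau).\label{thm}
\end{equation}
The gel and the noise can be coupled so that, at every continuity point $h$ of $M$, $\E|u_\e^\ad(x_\e)-u^\ad(x)|\to0$ whenever the sites $x_\e$ tend to $x$. The corresponding statements hold for desorption and the largest solution of Eq.~(\ref{rf}).}

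\medskip
For $\tau>0$, rescaling lengths by $\sqrt\tau$ turns Eq.~(\ref{rf}) into
\begin{equation}
-\Delta u+u^3-u=\tilde h+\sigma\xi,\qquad \tilde h=h\tau^{-3/2},\quad\sigma=\tau^{-3/4}.\label{rf2}
\end{equation}
If $\mathcal M(\tilde h,\sigma)$ is the ascending branch of this equation, Theorem 1 reads
\begin{equation}
\rho_f^\ad-\frac12\simeq\frac{\sqrt{3t}}2\,\mathcal M\Big(\frac{\mu-\mu_0}{4\sqrt3\,t^{3/2}},\sigma\Big),\qquad
\mu_0=-4-\frac{\sqrt3\,\pi p}{\sqrt{\ln\ell}},\qquad
\sigma^2\simeq\frac{\sqrt2\,\pi^2p}{t^{3/2}\ln(1/t)}.\label{form}
\end{equation}
Neither $y$ nor the particle shapes appear.

To locate the change of shape of the isotherms, let $\rho_l-\rho_g\simeq\sqrt{3t}$ be the bulk coexistence gap. For $0<b<1$ define the steepness
\begin{equation}
\Sigma_b=\sup_\mu\frac{\rho_f^\ad(\mu+bt^{3/2})-\rho_f^\ad(\mu-bt^{3/2})}{\rho_l-\rho_g}.
\end{equation}

\noindent{\bf Theorem 2.} {\it For every $b\in(0,1)$ there are positive constants $p_0,\tau_1,\tau_2$ such that:

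(i) $\Sigma_b\le b$ whenever $p<p_0$ and $0<\tau<\tau_1$. In particular, no jump then exceeds $b(\rho_l-\rho_g)$.

(ii) $\liminf_{p\to0}\Sigma_b\ge1-b$ for every fixed $\tau>\tau_2$.}

\section{Screening of the gel particles}

In this section $h$ is bounded and $\e$ is small. The symbol $\tilde O$ denotes a bound that holds up to powers of $\ln\Lambda$.

\subsection{A single particle}

The Green function of the simple random walk on $\mathcal L$ satisfies $G(i)=1/(\pi|i|)+O(|i|^{-3})$ (Ref.~\cite{LL}, Theorem 4.3.1). Put $g(x)=\pi G(x/\e)/\e$, so that $g\simeq1/|x|$, and $\lambda=\ln[g(0)/g]\ge0$. With $L=\Lambda^{1/3}$, define
\begin{equation}
\psi_+=\frac2L+2(1-20L^{-2})\frac{\lambda^2}{\lambda+L},\qquad
\psi_-=2(1+2L^{-2})\lambda+L(2-e^{-\lambda}),
\end{equation}
\begin{equation}
\Phi_\pm=g\,\psi_\pm^{-1/2},\qquad \Phi_1=\Lambda^{-7/6}g\ln(1+\Lambda^4/g),\qquad\Psi_\pm=\Phi_\pm\pm\Phi_1.
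\end{equation}
The functions $\Phi_\pm$ are upper and lower profiles for one particle. The term $\Phi_1$ will absorb the interaction with the background. Let $q=n^{-1/2}/(4\pi)=(2\Lambda)^{-1/2}[1+O(\e)]$.

\medskip\noindent{\bf Lemma 1.} {\it At every site $x\ne0$,
\begin{equation}
\Delta_\e\Phi_+\le(1-L^{-2})\Phi_+^3,\qquad \Delta_\e\Phi_-\ge(1+L^{-2}+e^{-\lambda})\Phi_-^3,\qquad\Delta_\e\Phi_1\le0.\label{l1}
\end{equation}
For $g\ge1$, $\Phi_\pm\ge c\Lambda^{-1/2}g$ and $\Phi_1=o(\Phi_\pm)$. For $1\le g\le\Lambda^4$,
\begin{equation}
\Psi_\pm=[q+\tilde O(\Lambda^{-7/6})]g,\qquad|\Delta_\e\Phi_\pm|\le C\Lambda^{-3/2}g^3,\qquad c\le\frac{-\Delta_\e\Phi_1}{\Lambda^{-7/6}g^3}\le C.\label{l2}
\end{equation}}

\noindent{\it Proof.} Since $g$ is harmonic at $x$, Taylor's formula gives for any smooth $\Phi$
\[
\Delta_\e\Phi(g)=\Phi''(\tilde g)\,\mathcal D,\qquad\mathcal D=\tfrac12\e^{-2}\sum_{x'/x}[g(x')-g(x)]^2,
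\]
with $\tilde g$ in the range of the neighboring values. These lie between $g/8$ and $8g$, by superharmonicity.

Moreover $\mathcal D>0$. The three coordinates of the walk are independent, so $G$ strictly decreases when one coordinate moves from $|i_1|-\frac12$ to $|i_1|+\frac12$. Hence two neighbors of $x$ carry different values. Combining this with the asymptotics of $G$, we obtain at all sites
\begin{equation}
|\ln(\mathcal D/g^4)|+|\ln(\tilde g/g)|\le Ce^{-\lambda}.\label{Dest}
\end{equation}

For $\Phi=g\psi(\lambda)^{-1/2}$, direct differentiation gives
\[
g^4\frac{d^2\Phi}{dg^2}=J(\lambda)\Phi^3,\qquad J=\frac{\psi'}2+\frac{3\psi'^2}{4\psi}-\frac{\psi''}2.
\]
Both choices of $\psi$ satisfy $0\le\psi'\le2\psi$. For $\psi_+$ this follows from $\psi_+\ge2/L$ and $\psi_+'^2/\psi_+\le8/(\lambda+L)$. Equation (\ref{Dest}) therefore yields
\[
\Delta_\e\Phi_\pm=J_\pm(\tilde\lambda)\,\Phi_\pm^3\exp[O(e^{-\lambda})],\qquad|\tilde\lambda-\lambda|\le\ln8.
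\]

Since $\psi_+''>0$,
\[
J_+\le(1-20L^{-2})\Big[1-\frac{L^2}{(\lambda+L)^2}\Big]+\frac6{\lambda+L}\le\min\Big\{1-10L^{-2},\frac{2\lambda+6}L\Big\}.
\]
The first bound, used for $\lambda\ge\ln\Lambda$, and the second, used for smaller $\lambda$, give the inequality for $\Phi_+$. The one for $\Phi_-$ follows from $J_-\ge1+2L^{-2}+Le^{-\lambda}$ and $L\to\infty$. The statements on $\Phi_1$ follow from
\[
g^4\frac{d^2\Phi_1}{dg^2}=-\Lambda^{-7/6}g^3\frac{\Lambda^8}{(g+\Lambda^4)^2}.
\]
Finally, $\psi_\pm\le3\Lambda$ for $g\ge1$. For $1/8\le g\le8\Lambda^4$ we have $\lambda=\Lambda+O(\ln\Lambda)$, so $\psi_\pm=2\Lambda+O(L)$ and $J_\pm\to1$. $\square$

\medskip
Seen from a distance of order one, a particle is thus a source of strength $4\pi q=n^{-1/2}$. The $n$ sources in a unit volume produce a mean field $\sqrt n$ and a noise of unit variance. The error in Eq.~(\ref{l2}) is $o(1/n)$, which is the accuracy needed to subtract the mean.

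\subsection{Many particles}

Let $r=\Lambda^{-1/3}$ and $k_r=\zeta/[4\pi\max(|x|,r)]$. With $\nu_i$ the seed indicator, set
\begin{equation}
\xi_\e=n^{-1/2}\sum_i(\nu_i-p)\delta_{\e i},\qquad X_\e=k_r*\xi_\e,\qquad Y_\e=\chi*\xi_\e.
\end{equation}
Tile space by half-open unit cubes. The seed configurations in different cubes are independent and identically distributed.

For each cube $Q$, the pair $(k_r*1_Q\xi_\e,\chi*1_Q\xi_\e)$ converges in law, in the uniform norm, to $(k*1_Q\xi,\chi*1_Q\xi)$. The finite-dimensional laws converge by Lindeberg's theorem, since $n^{-1/2}/r\to0$. For tightness, consider an increment over a distance $d$. It is a sum of independent centered terms of total variance at most $Cd$. Each term is bounded by $Cn^{-1/2}\min(1/r,d/r^2)\le C\sqrt d$. By Rosenthal's inequality the $j$th moment is at most $C_jd^{j/2}$, and Kolmogorov's criterion applies. It also shows that local suprema of $|X_\e|+|Y_\e|$ have bounded moments of every order.

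Call a cube {\it regular} if its seeds are at least $\Lambda^{-2}$ away from each other and from its boundary, and no ball of radius $r$ contains more than $\ln\Lambda$ of them. The first condition fails with probability at most $C(n^2\Lambda^{-6}+n\Lambda^{-2})$. For the second, cover the cube by $O(\Lambda)$ balls of radius $2r$, each containing $O(1)$ seeds on average, and use the binomial tail bound. Altogether, a cube is irregular with probability $O(1/\Lambda)$.

For smooth $v$, define trial functions on the lattice by summing over the seeds $z$:
\begin{equation}
U_\pm[v](x)=v(x)+\sum_z(\zeta\Psi_\pm)(x-z)-\sqrt n\int k_r.
\end{equation}
Also write $\Res[v]=-\Delta v+f(X_\e+v)-h-Y_\e$. A seed is {\it near} $x$ if $|x-z|\le r$.

\medskip\noindent{\bf Lemma 2.} {\it Suppose that the cubes within distance $1/5$ of a site $x$ are regular, that $v$ has bounded third derivatives around $x$, and that $|v(x)|+|X_\e(x)|\le\Lambda^{1/100}$. Then the following hold at $x$, with uniform errors.

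(a) $U_\pm[v]=v+X_\e+W_\pm+o(1)$, where $W_\pm=\sum_{z\ \rm near}\Psi_\pm(x-z)\ge0$.

(b) $U_-[v]\le o(1/\e)$, and $U_+[v]>u_*$ if $x$ belongs to the gel.

(c) If $x$ is not a seed, $\Res_\e[U_-[v]]\le\Res[v]+o(1)$. If in addition $U_+[v]<u_1$, then $\Res_\e[U_+[v]]\ge\Res[v]-o(1)$.}

\medskip\noindent{\it Proof.} By regularity, there are $\tilde O(\Lambda R^3)$ seeds within distance $R$ of $x$, for $r\le R\le1/5$. Replacing $\zeta\Psi_\pm$ by $n^{-1/2}k_r$ for the far seeds therefore costs $\tilde O(\Lambda^{-1/6})$, by Eq.~(\ref{l2}). The near seeds contribute $\tilde O(q/r)=\tilde O(\Lambda^{-1/6})$ to $n^{-1/2}\sum_zk_r$. Riemann sums differ from integrals by $\e$ times a power of $\Lambda$. This proves (a), with error $\tilde O(\Lambda^{-1/6})$.

Part (b) follows because $\psi_-\ge L$ everywhere, while $\psi_+=O(1/L)$ within a bounded number of lattice steps of a seed.

For (c), a far seed satisfies
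\[
\Delta_\e(\zeta\Psi_\pm)=n^{-1/2}\chi+\tilde O(\Lambda^{-7/6})|x-z|^{-3}.
\]
Where $\zeta=1$ this is Eq.~(\ref{l2}). Where $\zeta$ varies we use the product rule. There $\Delta_\e(\zeta g)=4\pi\chi+O(\e)$, and $\Psi_\pm-qg$ and its first two $g$-derivatives are $\tilde O(\Lambda^{-7/6})$. The errors sum to $\tilde O(\Lambda^{-1/6})$. Since $n^{-1/2}\sum_z\chi(x-z)=Y_\e+\sqrt n+o(1)$, we obtain
\[
\Res_\e[U_\pm]=\Res[v]+B_\pm+o(1),\qquad
B_\pm=f_\e(U_\pm)-f(v+X_\e)-\sum_{\rm near}\Delta_\e\Phi_\pm\mp\sum_{\rm near}\Delta_\e\Phi_1 .
\]
It remains to show that $\pm B_\pm\ge-o(1)$. Write $g_z=g(x-z)$.

Suppose first that all $g_z\le\Lambda^4$. Then $W=W_\pm$ is comparable to $\Lambda^{-1/2}\sum_{\rm near}g_z$. The first three terms of $B_\pm$ together have modulus at most $C(\Lambda^{1/50}W+W^3)+o(1)$. The last term has the sign $\pm$. As there are $O(\ln\Lambda)$ near seeds, its modulus is at least
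\[
c\Lambda^{-7/6}\sum_{\rm near} g_z^3\ge c\Lambda^{1/3}W^3/\ln^2\Lambda.
\]
Hence
\[
\pm B_\pm\ge\Lambda^{1/4}W^3-C\Lambda^{1/50}W-o(1)\ge-C\Lambda^{3/100-1/8}-o(1).
\]

Suppose instead that $g_z>\Lambda^4$ for some seed, and let $w=\Phi_\pm(x-z)\ge c\Lambda^{7/2}$. All other seeds are at least $\Lambda^{-2}/2$ from $x$. They contribute $O(\Lambda^2)$ to $U_\pm$ and $O(\Lambda^6)$ to the Laplacians. Thus $U_+\ge w-C\Lambda^2$ and $w/2\le U_-\le w+C\Lambda^2$. Since $\Lambda^2\ll L^{-2}w$, and $\e w\le Ce^{-\lambda}L^{-1/2}$ for the lower profile,
\[
f_\e(U_+)\ge(1-\tfrac12L^{-2})w^3,\qquad f_\e(U_-)\le(1+\tfrac12L^{-2}+e^{-\lambda})w^3.
\]
Equation (\ref{l1}) gives $\pm B_\pm\ge\frac12L^{-2}w^3-C\Lambda^6>0$. $\square$

\subsection{Bounds on the adsorbed fluid}

\noindent{\bf Lemma 3.} {\it (a) Suppose that the cubes within distance $2$ of $x$ are regular, and that $|X_\e|+|Y_\e|\le m\le\Lambda^{1/100}$ on $B(x,1)$. Then every solution of Eq.~(\ref{lat}) satisfies, at $x$,
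\[
U_-[0]-C(1+m)\le u\le U_+[0]+C(1+m).
\]

(b) $\E W_+(0)\to0$, and the values at the origin of the two extremal solutions are uniformly integrable as $\e\to0$.}

\medskip\noindent{\it Proof.} (a) Take a barrier $V$ with $\varpi(x)=1$ and $\varpi=0$ outside $B(x,1/2)$. Let $s\ge0$ be the least constant for which $U_+[0]+V+s\ge u$ on $B(x,1)$. If $s>0$, equality holds at some site of $B(x,1/2)$, which is a fluid site by Lemma 2(b). There $\Res_\e[U_+[0]+V+s]\le0$. Lemma 2(c) and Eqs.~(\ref{mono}) and (\ref{bar}) give $s^3/4-|\tau|s\le C(1+m)^3$. The lower bound follows in the same way from $U_-[0]-V-s$.

(b) We have $\Psi_+\le C\Lambda^{-1/2}g$ for $\sqrt\e\le|x|\le r$, and $\Psi_+\le CL^{1/2}g$ closer in. Therefore $\E W_+\le Cn(\Lambda^{-1/2}r^2+L^{1/2}\e)\to0$. On the event in (a), $|u(0)|\le C(1+m)+W_+$, which is uniformly integrable.

The complementary event has probability $O(1/\Lambda)$, and a crude bound suffices there. Evaluating Eq.~(\ref{lat}) near the infimum of $u$ gives $u\ge-C\Lambda^{1/6}$. By stationarity $\E\Delta_\e u=0$, so
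\[
\E[\eta\,\Delta_\e u]=-\E[(1-\eta)\Delta_\e u]\le Cp\e^{-3}\le C\Lambda.
\]
Averaging Eq.~(\ref{lat}) then gives $\E[\eta|u|^3]\le C\Lambda$. By H\"older's inequality, the exceptional event contributes $O(\Lambda^{-1/3})$ to $\E[\eta|u|]$. The gel sites contribute $O(p/\e)\to0$. $\square$

\medskip
Since $p/\e\to0$, the ratio in Eq.~(\ref{thm}) equals $\E u_\e^\ad(0)+o(1)$.

\section{Scaling of the adsorption isotherms and phase diagram}

\subsection{Lower bound}

By Skorokhod's theorem, along any sequence $\e\to0$ we can couple the gel and the noise so that, almost surely, $(X_\e,Y_\e)\to(X,Y)$ locally uniformly and each cube is eventually regular. Following the method of half-relaxed limits \cite{BS}, define
\[
w(x)=\liminf_{\e\to0,\ x_\e\to x}\big(u_\e^\ad-U_-[0]\big)(x_\e).
\]
This function is lower semicontinuous, and locally bounded below by Lemma 3(a).

Let a smooth $v$ touch $w$ strictly from below at $x$. Along a subsequence, $U_-[v+o(1)]$ touches $u_\e^\ad$ from below at sites $x_\e\to x$, where $o(1)$ is a constant. These are fluid sites by Lemma 2(b). Hence $\Res_\e[U_-]\ge0$ there, and Lemma 2(c) gives $-\Delta v+f(X+v)\ge h+Y$ at $x$.

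Thus $w$ is a viscosity supersolution, and $w\ge u^\ad-X$ by Sec.~II\,B. Since $W_-\ge0$,
\begin{equation}
\liminf u_\e^\ad(x_\e)\ge u^\ad(x)\qquad\text{almost surely}.\label{low}
\end{equation}
Uniform integrability gives the first inequality of Eq.~(\ref{thm}).

\subsection{Upper bound}

We now need a supersolution on the whole lattice. In any coupling, the gel and the noise will disagree in a positive fraction of the cubes. We show that a small increase of the field pays for filling those cubes completely. Fix $K=27K_0$, with $K_0$ the constant of the barriers used in Step 3, and a small $\delta>0$.

{\it Step 1: one cube.} Write $1_Q\xi=\xi^\perp+Z1_Q$, where $Z$ is a standard Gaussian independent of $\xi^\perp$. By the {\it pair} of a noise we mean its convolutions with $k$ (or $k_r$, for the gel) and with $\chi$.

Take $a$ large and $\kappa=e^{-a^2/4}$. Choose a compact set, in the uniform norm, that contains the pair of $\xi^\perp$ with probability at least $1-\kappa/4$. From now on $\xi^\perp$ is conditioned on this event. Let $Z$, $Z'$, $Z_0$ be standard Gaussians conditioned, respectively, on
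\[
[-a-2K,\,a],\qquad[-a,\,a+2K],\qquad[-a-K,\,a+K].
\]
Each conditioning discards a probability of at most $\kappa/4$. We use three facts.

(A) The white noise in $Q$ can be sampled as follows. With probability $1-\kappa$ the cube is {\it good} and the noise is $\xi^\perp+Z'1_Q$. Otherwise the cube is {\it bad} and the noise is drawn from a remainder law. This holds because the conditioned law is at most $(1-\kappa/2)^{-1}$ times the original one.

(B) For any $\gamma>0$ and all small $\e$, the seeds in $Q$ can be sampled similarly. With probability $1-\kappa$ the cube is good, meaning that it is regular and its pair lies within $\gamma$ of the pair of $\xi^\perp+Z1_Q$. Otherwise the seeds are drawn from a remainder law.

To prove (B), cover the compact range of the latter pair by finitely many disjoint sets $C_j$ of diameter at most $\gamma$, each a continuity set of the Gaussian law. Let $\pi_j$ be their probabilities under the conditioned law. By the convergence shown in Sec.~III\,B, the gel is regular with its pair in $C_j$ with probability at least $(1-\kappa)\pi_j$, once $\e$ is small. When the Gaussian pair lies in $C_j$, we sample the seeds conditionally on that event.

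(C) Let $\omega,\omega'$ be Bernoulli variables with mean $\kappa'=1-(1-\kappa^{1/27})^{27}$. For large $a$ there is a coupling in which $\omega$ is independent of $Z$, $\omega'$ is independent of $Z'$, and
\begin{equation}
Z'+\delta\ge Z+K(\omega+\omega').\label{spr}
\end{equation}
To prove (C), note that $Z$ is stochastically smaller than $Z_0$, so
\[
\Prob(Z+K\omega>s)\le\Prob(Z_0>s)+\kappa'\,\Prob(s-K<Z\le s).
\]
For $-a-K+\delta/2\le s\le a+K$, a comparison of Gaussian densities bounds the last term by
\[
C\kappa'(K/\delta)\,e^{K(a+2K)}\,\Prob(s-\delta/2<Z_0\le s).
\]
The prefactor is less than one for large $a$, because $\kappa'\le27e^{-a^2/108}$. Hence $\Prob(Z+K\omega>s)\le\Prob(Z_0+\delta/2>s)$, an inequality that is trivial for the other values of $s$. By reflection, $Z_0-\delta/2$ is stochastically smaller than $Z'-K\omega'$. A monotone coupling of $Z+K\omega$ and $Z'-K\omega'+\delta$ gives Eq.~(\ref{spr}).

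{\it Step 2: all cubes.} Attach an independent Bernoulli variable of mean $\kappa^{1/27}$ to each ordered pair $(Q,Q')$ of equal or touching cubes. Declare $Q$ bad if all $27$ variables $(Q,\cdot)$ equal one. Set $\omega_{Q'}=1$ if at least one variable $(\cdot,Q')$ equals one. In this joint law the cubes are independently bad with probability $\kappa$, and the $\omega_Q$ are independent with mean $\kappa'$. Moreover, $\omega=1$ on every cube touching a bad one.

Now sample, independently in each cube, the variables of (C), an independent $\xi^\perp$, and the good seed configuration of (B). Given the field $\omega$, draw the bad cubes of the gel from their conditional law in the construction just described. Given $\omega'$, do the same for the noise. The good seed configurations are independent of the field $\omega$, and the good noises are independent of $\omega'$. After the bad cubes are filled from the remainder laws, both the gel and the white noise therefore have exactly the right distributions.

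Henceforth a cube is bad if it is bad for either of them. By Eq.~(\ref{spr}), the function $\vartheta=\delta+Z'_Q-Z_Q$ is nonnegative on all other cubes, and at least $K$ on those that touch a bad cube.

{\it Step 3: the supersolution.} Let $D_d$ be the set of points at distance greater than $d$ from all bad cubes, in the maximum norm. Let $u'$ be the smallest solution of Eq.~(\ref{rf}) at field $h+2\delta$. Let $(\bar X,\bar Y)$ be the sum, over the good cubes, of the pairs of $\xi_Q^\perp+Z_Q1_Q$. On $D_{0.1}$ the function $v=u'-\bar X$ satisfies
\[
-\Delta v+f(\bar X+v)=h+\delta+\bar Y+\vartheta .
\]
There $\bar X$ and $\bar Y$ are uniformly bounded and equicontinuous, by compactness, and within $C\gamma$ of $X_\e$ and $Y_\e$. Equation (\ref{ko}) bounds $v$ on $D_{0.2}$, so $v$ is uniformly Lipschitz on $D_{0.3}$. These bounds are deterministic and do not depend on $\gamma$ or $\e$.

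Mollify $v$ on a sufficiently small fixed scale, then choose $\gamma$ small, and finally $\e$ small. We obtain a function $v_1$ on $D_{0.4}$, with uniformly bounded derivatives, such that
\begin{equation}
|v_1+X_\e-u'|\le\delta,\qquad\Res[v_1]\ge\delta/3+K\,1_{\R^3\setminus D_{0.95}}.\label{v1}
\end{equation}

For each bad cube $Q$ take a barrier $V_Q$, with $\varpi=0$ within distance $0.5$ of $Q$ and $\varpi=1$ beyond distance $0.9$. Define
\[
S=\min\Big\{u_*,\ U_+[v_1]+\sum_QV_Q\Big\}\ \text{ on }D_{0.4},\qquad S=u_*\ \text{ elsewhere}.
\]
Then $S>-u_1$, and $S=u_*$ both on the gel and outside $D_{0.5}$.

Consider a site with $S<u_1$. At most $27$ barriers are nonzero there or at its neighbors, and none is if the site lies in $D_{0.95}$. Truncation at the neighbors can only increase $\Res_\e$. Lemma 2(c) and Eqs.~(\ref{mono}), (\ref{bar}), and (\ref{v1}) therefore give
\[
\Res_\e[S]\ge\Res[v_1]-o(1)-27K_0\,1_{\R^3\setminus D_{0.95}}>0 .
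\]
The iteration of Eq.~(\ref{mf}) from the empty state thus never exceeds $S$, and $u_\e^\ad\le S$ on the whole lattice.

With probability $1-O(\kappa)$ the origin lies in $D_1$, and then $u_\e^\ad(0)\le u'(0)+\delta+W_+(0)+o(1)$. Using Lemma 3(b), we let $\e\to0$ and then $a\to\infty$ to find
\[
\limsup\E u_\e^\ad(0)\le M(h+2\delta,\tau)+\delta.
\]
Letting $\delta\to0$ completes the proof of Eq.~(\ref{thm}).

At a continuity point of $M$ the means converge. Equation (\ref{low}) and uniform integrability then imply convergence in $L^1$, in the coupling of Sec.~IV\,A.

For desorption, exchange $U_+$ and $U_-$ and reverse the inequalities. The global subsolution is $\max\{-u_1,U_-[v_1]-\sum_QV_Q\}$, which lies below the prescribed value on the gel by Lemma 2(b). This proves Theorem 1. $\square$

\subsection{Phase diagram}

We now prove Theorem 2. In scaled units the half-width $bt^{3/2}$ is $\beta\tau^{3/2}$, with $\beta\to b/(4\sqrt3)$, and the bulk gap is asymptotically $2\sqrt\tau$.

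{\it Proof of (i).} First, Eq.~(\ref{rf}) has a unique solution at $\tau=0$. The difference $D\ge0$ of the extremal solutions obeys $-\Delta D+D^3/4\le0$, and averaging gives $\E D^3=0$. Since one branch is left-continuous and the other right-continuous, $M(\cdot,0)$ is continuous.

It suffices to show that $\Sigma_b\to0$ along any sequence with $p\to0$ and $\tau\downarrow0$. Let $u\le u'$ be the adsorbed states at fields $h\mp\beta\tau^{3/2}$, where $h$ may vary arbitrarily along the sequence. Put $d=(u'-u)/\sqrt\tau$, which vanishes on the gel. We must show that $\E d\to0$.

Subtract the two equations (\ref{lat}), multiply by $d$, and average. Stationarity and the monotonicity of $R_\e$ give
\begin{equation}
\E|\nabla_\e d|^2+\E[(u^2+uu'+u'^2)d^2]\le\tau\,\E d^2+2\beta\tau\,\E d,
\end{equation}
where $|\nabla_\e d|^2=\frac12\e^{-2}\sum_{x'/x}[d(x')-d(x)]^2$. The factor $u^2+uu'+u'^2$ is at least $\tau d^2/4$, so $\E d^4$ is bounded. It is also at least $3u^2/4$, so
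\[
\E|\nabla_\e d|^2+\E[u^2d^2]\le C\tau.
\]
Summing along a lattice path gives $\E[d(x)-d(0)]^2\le C\tau$ for every site $x$ of the unit cube. If $I$ is the average of $\min(u^2,1)$ over that cube, it follows that $\E[I\,d(0)^2]\le C\tau$.

It remains to check that $I$ stays away from zero in probability. Pass to a subsequence on which $h$ converges in $[-\infty,\infty]$. If the limit is finite, Theorem 1 shows that $u$ converges to the solution at $\tau=0$. This solution cannot vanish on a cube, since $\xi$ is not constant there. If the limit is infinite, compare $u$ with the adsorbed state at a large fixed field of the same sign, and use Theorem 1 and Eq.~(\ref{ko}). In both cases $d(0)\to0$ in probability, and the bound on $\E d^4$ gives $\E d\to0$.

{\it Proof of (ii).} By Theorem 1, it is enough to prove that, as $\sigma\to0$,
\begin{equation}
\mathcal M(\tilde h,\sigma)\to m_+(\tilde h)>1\quad(\tilde h>0),\qquad \mathcal M(\tilde h,\sigma)\to m_-(\tilde h)<-1\quad(\tilde h<0).\label{maxw}
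\end{equation}
Here $m_\pm$ are the largest and smallest roots of $m^3-m=\tilde h$. We work with Eq.~(\ref{rf2}), so that $f(u)=u^3-u$ and $v=u-\sigma X$. The argument slides a supercritical droplet \cite{AW} along a percolating set on which the noise is weak.

Fix $\tilde h>0$. Let $\varrho$ be smooth, equal to $|x|$ for $|x|\ge1/2$ and at most $1/2$ otherwise. Put
\[
w(x)=\tanh\{[R-R\varrho(x/R)]/\sqrt2\}-\iota ,
\]
with $\iota>0$ small and $R$ large. The hyperbolic tangent solves the one-dimensional equation at zero field, so $-\Delta w+f(w)\le C(\iota+1/R)\le\tilde h/2$. Moreover $w(0)\ge1-2\iota$, and $w\le-1-\iota/2$ for $|x|=2R$.

Call $x\in\mathbb Z^3$ {\it quiet} if $\sigma(|X|+|Y|)\le\gamma$ on $B(x,R')$. For $R'$ large and $\gamma$ small, two properties hold at a quiet point. The translates of $w$ centered within distance $1$ of $x$ are strict subsolutions. Also, every supersolution $v$ exceeds $-1-\iota/2$ on $B(x,2R+1)$.

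If the second property failed, the smallest local solutions of Sec.~II\,B would, by Eq.~(\ref{ko}) and compactness, yield a bounded entire solution without noise whose infimum is below $-1$. This is impossible, because the infimum satisfies $f(\inf v)\ge\tilde h>0$.

Suppose now that $v>w(\cdot-x)$ on $B(x,2R)$ at a quiet point $x$. As the center moves continuously to a neighboring point, no first contact can occur, either inside the ball or on its boundary. The inequality thus propagates through the cluster of quiet points containing $x$.

Quietness has a finite range of dependence, and its probability tends to one as $\sigma\to0$. The quiet set therefore dominates a Bernoulli percolation of density tending to one \cite{LSS}. The unique infinite cluster of the latter has density $\theta(\sigma)\to1$, and contains the origin with positive probability.

On that event, add to the field a smooth, nonnegative, compactly supported bump that is large and constant on $B(0,2R+1)$. The new smallest solution is a supersolution of the original equation. By Eq.~(\ref{ko}) it satisfies $v>1>w$ on $B(0,2R)$. Hence it satisfies $u\ge1/2$ on a set of density at least $\theta(\sigma)$.

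By the Cameron--Martin theorem, the bump changes the law of the noise into an equivalent one. By ergodicity, the density of the set $\{u^\ad\ge1/2\}$ in $\mathbb Z^3$ is almost surely constant. Therefore $\Prob(u^\ad(0)\ge1/2)\ge\theta(\sigma)\to1$.

By Eq.~(\ref{ko}) and elliptic estimates, the fields $u^\ad$ are tight as $\sigma\to0$. Every limit is a bounded entire solution without noise, with $u\ge1/2$. From $f(\inf u)\ge\tilde h\ge f(\sup u)$ we get $u\equiv m_+$.

For $\tilde h<0$, reflection shows that the largest solution, and hence also the smallest, has limits with $u\le-1/2$. These equal $m_-$. Uniform integrability follows from Eq.~(\ref{ko}), which proves Eq.~(\ref{maxw}). $\square$

\section{Discussion}

For uncorrelated gels near $(T_c,1)$, Theorem 1 establishes the single-parameter description assumed in Ref.~\cite{D} and identifies the resulting model. The isotherms collapse according to Eq.~(\ref{form}) with no fitted constant. Because the density fields converge jointly at different fields, the pattern of fluid that condenses between two chemical potentials also has the statistics of the RFIM. The limiting loop is symmetric about $(\mu_0,1/2)$, although every particle attracts the liquid. The only remnant of that preference is the shift of $\mu_0$ below saturation.

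Theorem 2 shows, without further assumption, that the isotherms turn from smooth to step-like at
\begin{equation}
1-T/T_c\ \asymp\ \Big[\frac{1-\phi}{\ln[1/(1-\phi)]}\Big]^{2/3}.
\end{equation}
An unscreened random field would give this law without the logarithm.

A sharper statement depends on the RFIM itself. The limiting isotherm has a jump exactly when $\mathcal M(\cdot,\sigma)$ has one. Suppose that this happens below a critical disorder $\sigma_c$, as simulations and the renormalization group indicate \cite{S,DS,BTT}. The critical line of the limiting isotherms, for single-site particles, is then
\begin{equation}
1-\phi_c\simeq\frac{\sigma_c^2}{\sqrt2\,\pi^2}\,t^{3/2}\ln\frac1t ,
\end{equation}
and their critical exponents and scaling function are identically those of Eq.~(\ref{rf2}). We have not proved that $\sigma_c$ exists. Nor have we shown that the limit $p\to0$ commutes with the approach to $\sigma_c$, which would be needed to obtain the exponents at a fixed porosity.

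Two restrictions matter for helium experiments. Our error bounds decay only as powers of $1/\ln\ell$, so the formulas are not quantitative at $95\%$ porosity. More importantly, a connected fractal aerogel cannot be reduced to independent screened particles. Whether such a gel has the same critical behavior at scales beyond its correlation length is not settled by the present results.

\end{document}
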